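\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cs}{\mathbin{\sharp}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Dissolving twist-spun summands of projective planes]{On dissolving twist-spun summands of projective planes in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the unknotted projective plane of normal Euler number $2$. We prove that the connected sum of $P$ with any odd twist-spun knot is smoothly equivalent to $P$ once a single $\CP^2$ is added to the ambient $4$-sphere. This answers the $\CP^2$-version of Problem 4.58 in Kirby's list; the problem in $S^4$ itself is not settled here. We also show that Miyazawa's infinitely many exotic projective planes all become standard in the definite manifold $\CP^2\cs\CP^2$.
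\end{abstract}

\maketitle

\section{introduction}

Ever since Zeeman introduced twist spinning in 1965~\cite{Zeeman}, it has been a main source of knotted spheres in $S^4$. Given a knot $K\subset S^3$ and an integer $m$, one sweeps a knotted arc around an axis while rotating it $m$ times, and obtains the \emph{$m$-twist spun knot} $\tau^mK$. Litherland~\cite{Litherland} enlarged this family to the \emph{$m$-twist $n$-roll spun knots} $\tau^m\rho^nK$, where $\tau^m\rho^0K=\tau^mK$. Zeeman showed that $\tau^{\pm1}K$ is unknotted, while other twist spins are knotted in general.

A knotted sphere can disappear when it is summed with a nonorientable surface, as Viro discovered~\cite{Viro}. Let $P\subset S^4$ be the unknotted projective plane of normal Euler number $2$. The group of $P\cs\tau^mK$ is obtained from the group of $K$ by making the $m$-th power of a meridian central and killing its square. For odd $m$ it is therefore $\Z/2$, and $P\cs\tau^mK$ is topologically unknotted~\cite{Lawson84,COP}. Problem 4.58 in Kirby's list~\cite{Kirby} asks whether
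\[
(S^4,P\cs\tau^mK)\ \text{ is diffeomorphic to }\ (S^4,P)\qquad\text{for odd } m.
\]
Hughes, Kim and Miller~\cite{HKM} proved that the double branched covers of these two surfaces are diffeomorphic. This does not decide the question: Miyazawa~\cite{Miyazawa} obtained exotic projective planes by summing $P$ with roll spun knots, and their double branched covers are standard as well~\cite{HKM}.

On the other hand, the two surfaces are known to agree after stabilization. One can add a trivial $1$-handle to both (see Satoh~\cite{Satoh} and Longo~\cite{Longo}), or one can add sufficiently many copies of $S^2\times S^2$ to the ambient manifold, by a general theorem of Galvin~\cite{Galvin}. The first operation changes the topology of the surface, and the second makes the ambient manifold indefinite.

Choi, Park and Yun~\cite{CPY} showed that, for knot surgery in a double node neighborhood, a single $\CP^2$ does the work of a stabilization. In this article we carry their idea over to Kirby's problem. A surface in $S^4$ is regarded as a surface in $\CP^2=S^4\cs\CP^2$ by taking the connected sum away from it, and diffeomorphisms of pairs preserve the ambient orientation.

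\begin{thm}\label{Thm-1}
For every knot $K\subset S^3$ and all integers $m$ and $n$,
\[
(\CP^2,\,P\cs\tau^m\rho^nK)\ \text{ is diffeomorphic to }\ (\CP^2,\,P\cs\tau^{m+4}\rho^nK).
\]
In particular, $(\CP^2,P\cs\tau^mK)$ is diffeomorphic to $(\CP^2,P)$ for every odd $m$.
\end{thm}

\begin{rem}
Theorem~\ref{Thm-1} falls short of Problem 4.58 by one $\CP^2$ summand, which we are not able to remove; see Remark~\ref{Rem-limit}. By taking mirror images, one gets the same theorem for the unknotted projective plane of normal Euler number $-2$ in $\overline{\CP}{}^2$.
\end{rem}

Finally, we turn to surfaces which are known to be exotic. Let $J$ be the $1$-roll spin of the $(-2,3,7)$ pretzel knot, and let $P_k$ be the connected sum of $P$ with $k$ copies of $J$. Miyazawa~\cite{Miyazawa} proved that the planes $P_k\subset S^4$, $k\ge0$, are topologically isotopic and pairwise smoothly inequivalent. They become standard after a trivial $1$-handle is added~\cite{HKM}. The proof of Theorem~\ref{Thm-1}, together with a lens space surgery on the pretzel knot, shows that they all dissolve in one fixed definite manifold.

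\begin{cor}\label{Cor-1}
For every $k\geq 0$, the pair $(\CP^2\cs\CP^2,P_k)$ is diffeomorphic to $(\CP^2\cs\CP^2,P)$.
\end{cor}

\begin{rem}
The idea taken from~\cite{CPY} is the following. The $(+1)$-sphere of $\CP^2$ converts a $(-2)$-framed disk into a $(-1)$-framed one, such a disk undoes a torus twist, and the sphere can then be used again. In~\cite{CPY} the $(-2)$-framed disk is a band sum of two vanishing cycles. Here it is cut from a projective plane in the complement of $P$. The use of $(\pm1)$-framed disks to undo torus twists follows Gompf~\cite{Gompf10}. Changing the twisting parameter by a Euclidean algorithm goes back to Pao~\cite{Pao} and Plotnick~\cite{Plotnick}.
\end{rem}

\section{A surgery description of twist-roll spun knots}\label{Section-2}

We begin this section by recalling that a connected sum with $\tau^m\rho^nK$ is a knot surgery on a torus in the complement of the surface. We then give two criteria, in terms of disks attached to the torus, for changing this surgery without changing its result.

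\subsection{Knot surgery on a rim torus}

Let $W$ be a compact connected oriented $4$-manifold, and let $c\colon S^1\times D^3\to\Int W$ be an orientation-preserving embedding, which we call a \emph{framed circle}. Write $D^3\subset\mathbb{C}\times\mathbb{R}$ and call the $\mathbb{R}$-direction vertical. Let $u=\{(z,0):|z|=\frac12\}$, and let $\nu u$ be a thin round tubular neighborhood of $u$. Put
\[
T=c(S^1\times u),\qquad \nu T=c(S^1\times\nu u)=T^2\times D^2 .
\]
The group $H_1(\partial\nu T)$ has a basis $s,\mu,\lambda$, where $s$ is the $0$-framed longitude of $u$, $\mu$ is the $S^1$ factor, and $\lambda$ is the meridian of $u$. Thus $s$ and $\mu$ span $H_1(T^2\times\{pt\})$.

Let $E_K$ be the exterior of a knot $K$, with meridian $\mu_K$ and longitude $\lambda_K$, and let $\sigma$ be the circle factor of $S^1\times E_K$. For a gluing map $\phi\colon\partial(S^1\times E_K)\to\partial\nu T$ we write
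\[
W_{K,\phi}=(W-\Int\nu T)\cup_\phi(S^1\times E_K).
\]
A diffeomorphism of $T^3$ is determined up to isotopy by its action on $H_1$~\cite{Waldhausen}, so we do not distinguish the two. Define $\phi_{m,n}$ by
\begin{equation}\label{Eq-gluing}
\sigma\mapsto s+m\mu+n\lambda,\qquad \mu_K\mapsto\mu,\qquad\lambda_K\mapsto\lambda .
\end{equation}

Now let $W$ be the exterior of a closed connected surface $F$ in a closed oriented $4$-manifold $X$. Take for $c$ a meridian of $F$, framed by the two directions tangent to $F$ and, vertically, by the radial direction. Then $T$ is the \emph{rim torus} over a small circle in $F$. We use the following description~\cite[Proposition 2.1]{HKM}, due to Fintushel and Stern~\cite{FS97} for $m=n=0$ and to Kim~\cite{Kim} for $n=0$: surgery on the rim torus of the unknotted sphere, with the gluing~\eqref{Eq-gluing}, produces $(S^4,\tau^m\rho^nK)$. The surgery takes place in a $4$-ball which meets the surface in a trivial disk. Hence, for any $F$,
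\begin{equation}\label{Eq-sum}
(\nu F\cup W_{K,\phi_{m,n}},\,F)\ \cong\ (X,\,F\cs\tau^m\rho^nK).
\end{equation}
Other sign conventions for $m$ and $n$ would not affect any of our statements.

\subsection{Smooth operations on $W_{K,\phi}$}

Let $\G(W,T)$ be the group of automorphisms of $H_1(\partial\nu T)$ induced by diffeomorphisms of $W-\Int\nu T$ which are the identity near $\partial W$. Extending such a diffeomorphism by the identity of $S^1\times E_K$ gives
\begin{equation}\label{Eq-change}
W_{K,\phi}\cong W_{K,g\phi}\quad\text{rel }\partial W,\qquad\text{for all }g\in\G(W,T).
\end{equation}

Let $v$ be a primitive element of $\Z s\oplus\Z\mu$, represented by a linear circle in some $T^2\times\{pt\}\subset\partial\nu T$. All translation-invariant normal framings of a linear circle in $T^3$ are homotopic, and we call this framing the \emph{torus framing}. We say that $v$ \emph{bounds an $e$-framed disk} if it bounds a properly embedded disk in $W-\Int\nu T$ whose normal Euler number relative to the torus framing is $e$. A neighborhood of the disk is then a $2$-handle attached to $\nu T$ with framing $e$. Linear maps preserve torus framings. Therefore, if $v$ bounds an $e$-framed disk and $g\in\G(W,T)$ preserves $\Z s\oplus\Z\mu$, then $gv$ bounds an $e$-framed disk.

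Let $\langle\ ,\ \rangle$ be the skew form on $\Z s\oplus\Z\mu$ with $\langle s,\mu\rangle=1$, and define
\[
t_v(x)=x+\langle v,x\rangle v\quad(x\in\Z s\oplus\Z\mu),\qquad t_v(\lambda)=\lambda .
\]
The first criterion is the well-known fishtail twist; compare~\cite{Gompf10}.

\begin{lem}\label{Lem-fishtail}
If $v$ bounds a $(\pm1)$-framed disk, then $t_v\in\G(W,T)$.
\end{lem}

\begin{proof}
For one of its two orientations, the union of $\nu T$ and the $2$-handle is a genus one Lefschetz fibration over a disk, with a single singular fiber and vanishing cycle $v$~\cite[Section 8.2]{GS}. After shrinking $\nu T$, we may assume that it is the preimage of a small interior disk $\Delta$ of regular values. Choose an isotopy of the base, supported away from the boundary and the critical value, which translates $\Delta$ once around the critical value and back to itself. Lift it by a connection and extend it by the identity over $W$. The final map preserves $\nu T=T^2\times\Delta$, covers the identity of $\Delta$, and acts on the fiber by the monodromy, which is a Dehn twist along $v$. So it induces $t_v^{\pm1}$.
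\end{proof}

The second criterion uses a $0$-framed disk to replace the torus by a graph. Arguments of this kind occur in~\cite{Gompf91,BS}.

\begin{lem}\label{Lem-zero}
Suppose that $p$-surgery on $K$ is a lens space, where $p\neq0$ is an integer, and that $w=s+(m-p)\mu$ bounds a $0$-framed disk. Then $W_{K,\phi_{m,1}}$ is diffeomorphic to $W$ rel $\partial W$.
\end{lem}

\begin{proof}
Put $Y_0=\nu T$ and $Y_1=S^1\times E_K$, and identify their boundaries by $\phi_{m,1}$. Then $w,\mu,\lambda$ is a basis of $H_1(\partial Y_i)$, and
\[
\sigma=w+p\mu+\lambda .
\]
Let $V=T^2\times D^2$, with $T^2$ spanned by $\mu,\lambda$ and with $\partial D^2=w$, and let $Z_i=Y_i\cup V$. Dividing $T^2$ into a disk and a punctured torus divides $V$ into a $2$-handle $h$ and a $1$-handlebody $V_1$ with core circles $\mu$ and $\lambda$. The handle $h$ is attached along $w$ with the torus framing, so we can identify it with a neighborhood of the given disk. Thus $W$ and $W_{K,\phi_{m,1}}$ are obtained from one and the same manifold by gluing in
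\[
Y_0\cup h=Z_0-\Int V_1\qquad\text{and}\qquad Y_1\cup h=Z_1-\Int V_1
\]
along $\partial V_1$. It suffices to find a diffeomorphism $Z_0\to Z_1$ which is the identity on $V_1$.

We first show that each $Z_i$ is $S^1\times S^3$, with $\mu$ generating $\pi_1$ and $\lambda$ trivial. The manifold $Z_0$ is the product of the circle $\mu$ with the union of two solid tori with meridians $\lambda$ and $w$, and that union is $S^3$.

For $Z_1$, the circle action on $Y_1$ extends linearly over $V$. The extension is free because $p\mu+\lambda$ is primitive in $T^2$. In the orbit space, the meridian $w$ projects to $-(p\mu_K+\lambda_K)$. So $Z_1$ is a principal circle bundle over the lens space $S^3_p(K)=S^3/(\Z/p)$. Its fundamental group is a central extension of a cyclic group, hence abelian, and so
\[
\pi_1(Z_1)=H_1(Z_1)=(\Z\sigma\oplus\Z\mu)/(\sigma-p\mu)=\Z\mu,\qquad\lambda=0 .
\]
The Euler class is torsion, so $Z_1=(S^3\times S^1)/(\Z/p)$, where $\Z/p$ acts on $S^1$ by rotations. This action on $S^1$ is faithful, since otherwise $\pi_1(Z_1)$ would have torsion. Therefore $Z_1$ is an $S^3$-bundle over a circle with monodromy in $SO(4)$, that is, $S^1\times S^3$.

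Next, choose a spin structure on $\partial Y_i=T^3$ which is bounding on $w$ and on $\lambda$, with their torus framings. It extends over $V$ and over $Y_0$. The four spin structures of $Y_1$ have distinct restrictions to $T^3$, and a Seifert surface shows that all of them are bounding on $\lambda$. Only four spin structures of $T^3$ have that property, so ours extends over $Y_1$ too. We obtain spin structures on $Z_0$ and $Z_1$ which agree on $V$.

Diffeomorphisms of $S^1\times S^3$ can reverse the orientation and the generator of $\pi_1$ independently. Moreover, a nontrivial loop in $SO(4)$ gives a diffeomorphism which preserves both and exchanges the two spin structures. Hence there is a diffeomorphism $f\colon Z_0\to Z_1$ preserving the orientation, the class $\mu$ and the spin structure.

The embedding $f|V_1$ and the inclusion $V_1\subset Z_1$ induce the same map on $\pi_1$. Homotopic arcs in a $4$-manifold are isotopic, so after an isotopy they agree on the $0$-handle and on the cores of both $1$-handles. On each $1$-handle they then differ by an element of $\pi_1SO(3)=\Z/2$, which is trivial because the spin structures agree. A further isotopy makes $f$ the identity on $V_1$.
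\end{proof}

\section{Proof of Theorem~\ref{Thm-1}}\label{Section-3}

We first find two disks attached to $T$, neither of which has framing $\pm1$ in our situation. One copy of $\CP^2$ will correct both.

\begin{lem}\label{Lem-disks}
Let $c$ and $T$ be as in Section~\ref{Section-2}.
\begin{itemize}
\item[(1)] The class $s$ bounds a $0$-framed disk.
\item[(2)] Suppose that $\Int W$ contains a projective plane $R$ of normal Euler number $e$, and that the core of $c$ is freely homotopic to a one-sided circle in $R$. Then $ks+2\mu$ bounds an $e$-framed disk for some odd $k$.
\item[(3)] If $v$ bounds an $e$-framed disk in $W$, then it bounds an $(e+1)$-framed disk in $W\cs\CP^2$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Take the horizontal disk in $\{pt\}\times D^3$ bounded by the inner longitude of $\nu u$. The $S^1$-direction is a nowhere zero normal field on it, and gives the torus framing on its boundary.

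(2) Homotopic circles in $W$ are isotopic, so after moving $R$ we may assume that the core of $c$ is a one-sided circle in $R$. Its normal line field in $R$ is a loop of lines in $\mathbb{R}^3$ which is nontrivial in $\pi_1(\RP^2)$. This loop is homotopic to a horizontal line making an odd number $k$ of half turns. After a further isotopy of $R$ we therefore have
\[
c^{-1}(R)=\{(e^{i\theta},\,re^{ik\theta/2},\,0): \theta\in\mathbb{R},\ -1\le r\le1\}.
\]
Let $r_0$ be the radius of the outer longitude of $\nu u$. The points with $|r|\le r_0$ form a M\"obius band $M\subset R$ which contains $R\cap\nu T$. The closure $D$ of $R-M$ is a properly embedded disk in $W-\Int\nu T$, and $\partial D$ is a linear circle in the class $ks+2\mu$.

The vertical vector field is a nowhere zero normal field on $M$. Along $\partial D$ it is tangent to $\partial\nu T$ and points in the $\lambda$-direction, so it gives the torus framing. The obstruction to extending it over $D$ is thus the whole normal Euler number $e$ of $R$.

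(3) Form the connected sum in a ball disjoint from $\nu T$ and the disk, and tube the disk to a complex line of $\CP^2$.
\end{proof}

From now on let $N$ be the exterior of $P$ in $S^4$, let $T\subset N$ be the rim torus, and let $W=N\cs\CP^2$ be the exterior of $P$ in $\CP^2$. The manifold $N$ is a tubular neighborhood of a second unknotted projective plane $R$, of normal Euler number $-2$~\cite{Lawson82}. (One can take $P$ and $R$ to be antipodal Veronese surfaces; the antipodal map reverses the orientation of $S^4$.) A meridian of $P$ and a one-sided circle of $R$ both generate $\pi_1(N)=\Z/2$, so they are homotopic.

By Lemma~\ref{Lem-disks}, in $W$ the class $s$ bounds a $(+1)$-framed disk and a class $ks+2\mu$, with $k$ odd, bounds a $(-1)$-framed disk. Both disks run over the same complex line. This does no harm, because Lemma~\ref{Lem-fishtail} uses one disk at a time and produces a self-diffeomorphism of $W-\Int\nu T$. Hence $t_s$ and $t_{ks+2\mu}$ belong to $\G=\G(W,T)$. Since $t_s^j(ks+2\mu)=(k+2j)s+2\mu$, conjugating by a power of $t_s$ gives
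\[
t_v\in\G\qquad\text{for } v=s+2\mu .
\]
Every automorphism considered below fixes $\lambda$, so we record only its matrix in the basis $s,\mu$:
\begin{equation}\label{Eq-matrices}
t_s=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
t_v=\begin{pmatrix}-1&1\\-4&3\end{pmatrix},\qquad
t_vt_s=-\begin{pmatrix}1&0\\4&1\end{pmatrix}.
\end{equation}

Next we show that $-I\in\G$. Consider the orientation-preserving diffeomorphisms
\[
\iota(e^{i\theta},z,y)=(e^{-i\theta},\bar z,y),\qquad
\gamma(e^{i\theta},z,y)=(e^{i\theta},e^{i\theta}z,y)
\]
of $S^1\times D^3$. Both preserve $S^1\times\nu u$ and fix $\lambda$, and they induce $-I$ and $t_s$ respectively. Since $\pi_1(W)=\Z/2$, the cores of the framed circles $c$ and $c\iota$ are homotopic, hence isotopic. A circle has two framings compatible with the orientation, and they differ by $\gamma$. So an ambient isotopy supported in $\Int W$ carries $c$ to $c\iota$ or to $c\iota\gamma$. It follows that $-I$ or $-t_s$ lies in $\G$, and in either case $-I\in\G$.

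By~\eqref{Eq-matrices}, the group $\G$ now contains
\begin{equation}\label{Eq-g}
g\colon\quad s\mapsto s+4\mu,\qquad\mu\mapsto\mu,\qquad\lambda\mapsto\lambda .
\end{equation}
We have $g\phi_{m,n}=\phi_{m+4,n}$, so~\eqref{Eq-change} gives $W_{K,\phi_{m,n}}\cong W_{K,\phi_{m+4,n}}$ rel boundary. Extending by the identity over $\nu P$ and applying~\eqref{Eq-sum} proves the first assertion. Every odd $m$ is congruent to $\pm1$ modulo $4$, and $\tau^{\pm1}K$ is unknotted~\cite{Zeeman}. This proves the second assertion. \hfill\qed

\begin{proof}[Proof of Corollary~\ref{Cor-1}]
Let $W'=N\cs\CP^2\cs\CP^2$. The argument above applies to $W'$, using either of the two complex lines, so $t_s$ and $g$ belong to $\G(W',T)$. Using both lines, Lemma~\ref{Lem-disks} shows that some class $ks+2\mu$ with $k$ odd bounds a $0$-framed disk in $W'$. Applying a power of $t_s$ and then a power of $g$, we find that $s+(4j+2)\mu$ bounds a $0$-framed disk for every integer $j$. In particular $s-18\mu$ does.

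Let $K$ be the $(-2,3,7)$ pretzel knot. Its $18$-surgery is a lens space~\cite{FS80}. Lemma~\ref{Lem-zero} with $m=0$ and $p=18$ gives $W'_{K,\phi_{0,1}}\cong W'$ rel boundary. (For the mirror image of $K$, use $p=-18$ and the class $s+18\mu$.) By~\eqref{Eq-sum},
\[
(\CP^2\cs\CP^2,\,P\cs J)\cong(\CP^2\cs\CP^2,\,P).
\]
Since $P$ is nonorientable, the connected sum of either pair with a $2$-knot does not depend on any choices. Summing both sides with $k-1$ copies of $(S^4,J)$ shows that $P_k$ and $P_{k-1}$ are equivalent in $\CP^2\cs\CP^2$. The corollary follows by induction on $k$.
\end{proof}

\section{Examples}

We close with two further families to which the argument applies. In the first we enlarge the class of $2$-knots, and in the second we change the surface.

\medskip
\noindent\textbf{Branched twist spin case:}
Let $k$ and $m$ be coprime, choose integers $a,b$ with $kb-ma=1$, and define $\phi$ by
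\[
\sigma\mapsto ks+m\mu,\qquad\mu_K\mapsto as+b\mu,\qquad\lambda_K\mapsto\lambda .
\]
Surgery on the rim torus of the unknotted sphere with this gluing produces a \emph{branched twist spin} $J'$ of $K$ of order $|m|$, and the ambient manifold is again $S^4$~\cite{Pao,Plotnick}. We claim that
\[
(\CP^2,P\cs J')\cong(\CP^2,P)\qquad\text{whenever $m$ is odd.}
\]

The matrices $-I$, $t_s$ and $g$ generate the group $\Gamma_0(4)\subset SL_2(\Z)$ of matrices whose lower left entry is divisible by $4$. Indeed, let $(x,y)$ be the first column of such a matrix, with $y\neq0$. Left multiplication by a power of $t_s$ achieves $|x|<|y|/2$, and a power of $g$ then achieves $|y|<2|x|$. Both inequalities are strict because $x$ is odd and $4$ divides $y$. Thus $|y|$ decreases until it is $0$, and then the matrix is $\pm t_s^j$.

As $m$ is odd, $4k$ and $m$ are coprime, so $(k,m)$ is the second column of a matrix in $\Gamma_0(4)$. Since $t_s(\mu)=s+\mu$, some $A\in\Gamma_0(4)\subset\G$ satisfies $A\phi(\sigma)=s+\mu$. Comparing determinants gives $A\phi(\mu_K)=\mu+j(s+\mu)$ for an integer $j$.

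Let $f\colon E_K\to S^1$ have degree one on $\mu_K$. The diffeomorphism $(\zeta,x)\mapsto(\zeta f(x)^{-j},x)$ of $S^1\times E_K$ fixes $\sigma$ and $\lambda_K$ and sends $\mu_K$ to $\mu_K-j\sigma$. Precomposing $A\phi$ with it gives $\phi_{1,0}$. The claim now follows from~\eqref{Eq-change}, \eqref{Eq-sum} and Zeeman's theorem. By the induction used for Corollary~\ref{Cor-1}, one copy of $\CP^2$ also suffices for any finite connected sum of such knots.

\medskip
\noindent\textbf{Conic case:}
Let $C\subset\CP^2$ be the conic $x^2+y^2+z^2=0$, with exterior $W$. Here the automorphism $g$ of~\eqref{Eq-g} is available without any extra summand.

A collar of $\partial W$ is a principal circle bundle of Euler number $\pm4$ over $S^2\times(0,1)$. We may take $T$ to be the preimage of the equator $u$ of $S^2\times\{\frac12\}$. Orient the two hemispheres so that each has oriented boundary $u$. Any two oriented disks in a connected oriented $3$-manifold are isotopic, and the hemispheres induce the same framing on $u$. So a compactly supported isotopy of $S^2\times(0,1)$ returns $u$ to itself, with its orientation and framing, and carries one hemisphere to the other. Lift it equivariantly to the circle bundle. The resulting map fixes $\mu$ and $\lambda$. It sends the section over $u$ which extends over the first hemisphere to the one which extends over the second, that is, $s\mapsto s\pm4\mu$. Hence $g\in\G(W,T)$, and
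\[
(\CP^2,C\cs\tau^mK)\cong(\CP^2,C)\qquad\text{for every odd } m.
\]

Moreover, $W$ is a tubular neighborhood of $\RP^2\subset\CP^2$, which has normal Euler number $-1$. In $W\cs\CP^2$ we therefore have both $t_s$ and $g$, as well as a $0$-framed disk for a class $ks+2\mu$ with $k$ odd. As in the proof of Corollary~\ref{Cor-1}, surgery on $T$ with the $(-2,3,7)$ pretzel knot and the gluing $\phi_{0,1}$ does not change $W\cs\CP^2$ rel boundary. Thus the sum of $C$ with any number of copies of Miyazawa's knot $J$ becomes equivalent to $C$ after a single connected sum with $\CP^2$.

\begin{rem}\label{Rem-limit}
The summand in Theorem~\ref{Thm-1} cannot be removed by a better choice of disks in Lemma~\ref{Lem-fishtail}. If a primitive class $v$ bounds a disk in $N$, then its $\mu$-coefficient is even, so $v\equiv s$ modulo $2$. The framing of a disk, reduced modulo $2$, is the value on its boundary of the Rokhlin quadratic form of $T\subset S^4$, and this form vanishes on $s$. So every such disk has even framing. A positive solution of Problem 4.58 in $S^4$ will need a different operation.
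\end{rem}

\begin{rem}
By Miyazawa's theorem, at least one summand is necessary in Corollary~\ref{Cor-1}. We do not know whether the planes $P_k$ are already standard in $\CP^2$.
\end{rem}

\end{document}
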